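\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\S{\mathcal{S}}
\def\L{\mathcal{L}}
\def\tr{\operatorname{tr}}

\title{Eigenvalues of locally positive semidefinite matrices: A short proof of non-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A18; Secondary 14P10, 90C47}
\keywords{Locally positive semidefinite matrices, eigenvalues, principal minors, pigeonhole principle}

\begin{document}

\begin{abstract}
The $d$-locally positive semidefinite matrices are the real symmetric matrices none of whose $d\times d$ principal submatrices has a negative eigenvalue. Acevedo, Blekherman, Debus, Lee and Riener showed that, in size $n\times n$, their vectors of eigenvalues form a non-convex set whenever $2\le d\le n-2$. We give a one-page proof of this theorem, with the same explicit witness and the same quantitative bound. It rests on the fact that two or more disjoint closed arcs cannot fill a circle. We also shorten the proofs of the other two main results of their paper: the semialgebraic description for $n=4$, $d=2$, and the sharp linear inequality for $d=2$.
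\end{abstract}
\maketitle

\section{Introduction}

Testing positive semidefiniteness only on the $d\times d$ principal submatrices of an $n\times n$ matrix gives a relaxation $\S^{n,d}$ of the positive semidefinite (psd) cone, which is of interest in optimization \cite{BDMS}. Although $\S^{n,d}$ is a convex cone, it is in general not invariant under orthogonal conjugation. So there is no formal reason for the set $\lambda(\S^{n,d})$ of its vectors of eigenvalues to be convex.

Blekherman, Dey, Shu and Sun \cite{BDSS} raised the question of convexity. The answer is positive for $d\in\{1,n-1,n\}$ \cite{BDSS,Koz}. Kozhasov \cite{Koz} gave a negative answer for $(n,d)=(4,2)$ by computer algebra. Acevedo, Blekherman, Debus, Lee and Riener \cite[Theorem~3.8]{ABDLR} then settled all remaining cases in the negative, and we know of no other proof of their theorem. They introduce a max-min problem over projection matrices, prove duality and monotonicity lemmas for its value, and translate the rank-two case into an extremal inequality for complex numbers.

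\subsection*{Main results}

In Section \ref{sec:nonconvex} we prove that $\lambda(\S^{n,d})$ is not convex for $2\le d\le n-2$ (Theorem \ref{thm:main}). We let a unit vector travel along a great circle in an eigenspace. Each of its coordinates is small on an arc, and these arcs are too long to be disjoint. From a common point of two arcs we read off a sparse vector on which the quadratic form is negative. This section uses no outside results.

The witness point is that of \cite{ABDLR}. So are the ideas of cutting down to a plane and of working with either eigenspace, and Jensen's inequality appears in both proofs. What is new is the count of arcs, which replaces the complex substitution and the extremal inequality. Because it produces an actual vector, the duality and monotonicity lemmas give way to two explicit test vectors.

The next two sections are independent of Section \ref{sec:nonconvex}. In Section \ref{sec:42} we reprove the description of $\lambda(\S^{4,2})$ from \cite[Theorem~2.6]{ABDLR}. Necessity follows their argument. For sufficiency, one explicit matrix realizes every admissible spectrum with two negative entries, so no deformation to the boundary is needed.

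In Section \ref{sec:hyperplane} we reprove the linear inequality for $d=2$ and its equality cases \cite[Theorems~4.8 and 4.12, Corollary~4.13]{ABDLR}. As in \cite{ABDLR}, we delete short vectors and merge neighboring ones. However, we apply the merging to a cyclic sum of principal minors instead of a sum of arccosines, and this removes the need for the trigonometric lemmas of \cite[Appendix~B]{ABDLR}. Inductions that eliminate vectors were also used in \cite{SP,Sun} for the two-column case of a related problem of Goreinov, Tyrtyshnikov and Zamarashkin \cite{GTZ}.

\subsection{Notation and Terminology}

All matrices are real. A symmetric $n\times n$ matrix $M$ belongs to $\S^{n,d}$ if $x^\top Mx\ge0$ for every $x\in\RR^n$ with at most $d$ nonzero coordinates. The set $\lambda(\S^{n,d})\subseteq\RR^n$ consists of the eigenvalue lists of such matrices, taken in every order. As in \cite{ABDLR}, we put
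\[
\L_{n,d}:=\{(s,t)\mid(1,\dots,1,s,t)\in\lambda(\S^{n,d})\}.
\]
We denote by $|M_{\{i,j\}}|$ the principal minor of $M$ on the indices $i,j$, and by $e_k$ the $k$-th elementary symmetric polynomial. Norms are Euclidean, and $\mathbf 1$ is the all-ones vector.

\subsection{Preliminaries}

If $M$ has spectrum $\lambda$, then $e_1(\lambda)=\tr M$ and $e_2(\lambda)=\sum_{i<j}|M_{\{i,j\}}|$. Both numbers are nonnegative when $M\in\S^{n,2}$.

We need one family of examples, which comes from \cite{BDSS}. For $d\le m\le n$, the matrix $(I_m-\frac1d\mathbf 1\mathbf 1^\top)\oplus0_{n-m}$ lies in $\S^{n,d}$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{eq:example}
\Big(\underbrace{1,\dots,1}_{m-1},\,1-\frac md,\,\underbrace{0,\dots,0}_{n-m}\Big)\in\lambda(\S^{n,d}).
\end{equation}

\section{Non-convexity of \texorpdfstring{$\lambda(\S^{n,d})$}{lambda(Sn,d)} for \texorpdfstring{$2\le d\le n-2$}{2<=d<=n-2}}\label{sec:nonconvex}

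We first show that every $k$-dimensional subspace contains a unit vector with $k$ small coordinates.

\begin{lemma}\label{lem:arcs}
Let $U\subseteq\RR^n$ be a subspace of dimension $k\ge2$, and let $N=n-k+2$. There are a unit vector $u\in U$ and a set $T$ of $k$ indices such that
\[
\sum_{i\in T}u_i^2\le\beta_N:=\frac4N\sin^2\frac{\pi}{2N}.
\]
\end{lemma}

\begin{proof}
Choose orthonormal vectors $a,b\in U$ whose last $k-2$ coordinates vanish, and let $u(\theta)=a\cos\theta+b\sin\theta$. For $i\le N$ we can write $u_i(\theta)=\sqrt{r_i}\,\sin(\theta-\varphi_i)$, where $r_i=a_i^2+b_i^2$ and $\sum_{i=1}^Nr_i=2$. Put $\eta=\sqrt{2/N}\,\sin\frac{\pi}{2N}$, so that $2\eta^2=\beta_N$. It suffices to show that two of the nonempty sets
\[
A_i=\{\theta\in\RR/\pi\ZZ\mid|u_i(\theta)|\le\eta\},\qquad i=1,\dots,N,
\]
meet, since we may then take for $T$ these two indices and the last $k-2$.

If some $r_i\le\eta^2$, then $A_i$ is the whole circle and we are done. Otherwise each $A_i$ is a closed arc of length $2\arcsin(\eta/\sqrt{r_i})$. This length is a convex function of $r_i$, because $r^{-1/2}$ is convex and $\arcsin$ is convex and increasing on $[0,1]$. By Jensen's inequality the total length is at least $2N\arcsin(\eta\sqrt{N/2})=\pi$, the length of the circle. So the arcs are not pairwise disjoint.
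\end{proof}

\begin{theorem}\label{thm:main}
Let $2\le d\le n-2$ and $\varepsilon=\frac1{d(n-d)}$. The point
\[
\lambda=(\underbrace{1,\dots,1}_{d},\underbrace{-\varepsilon,\dots,-\varepsilon}_{n-d})
\]
is an average of $n-d$ points of $\lambda(\S^{n,d})$, but it does not lie in $\lambda(\S^{n,d})$. In particular, $\lambda(\S^{n,d})$ is not convex.
\end{theorem}

\begin{proof}
By \eqref{eq:example}, the point $(1,\dots,1,-\frac1d,0,\dots,0)$ with $d$ ones lies in $\lambda(\S^{n,d})$. Averaging over the last $n-d$ positions for the entry $-\frac1d$ gives $\lambda$.

A symmetric matrix with spectrum $\lambda$ has the form $M=(1+\varepsilon)P-\varepsilon I$, where $P$ is the orthogonal projection onto a $d$-dimensional subspace $V$. Let $m=\max\{d,n-d\}$ and $\beta=\beta_{m+2}$. Since $(m+2)^3-10(m^2+1)=m(m-2)^2+8m-2>0$, we have
\[
\beta<\frac{\pi^2}{(m+2)^3}<\frac1{m^2+1}\le\frac1{d(n-d)+1}=\frac{\varepsilon}{1+\varepsilon}.
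\]
So it suffices to find a unit vector $x$ with at most $d$ nonzero coordinates and $\|Px\|^2\le\beta$, for then $x^\top Mx\le(1+\varepsilon)\beta-\varepsilon<0$.

If $m=n-d$, take $u$ and $T$ from Lemma \ref{lem:arcs} with $U=V$. As $|T|=d$, some unit vector $x$ supported on $T$ is orthogonal to the $(d-1)$-dimensional space $V\cap u^\perp$. Then $\|Px\|^2=\langle x,u\rangle^2\le\sum_{i\in T}u_i^2\le\beta$.

If $m=d$, take $u$ and $T$ from Lemma \ref{lem:arcs} with $U=V^\perp$. Set the $n-d$ coordinates of $u$ in $T$ to zero, and normalize the result to a unit vector $x$; this is possible as $\beta<1$. Since $u\perp V$, we get $\|Px\|^2\le1-\langle x,u\rangle^2=\sum_{i\in T}u_i^2\le\beta$.
\end{proof}

\begin{remark}
The proof shows that every orthogonal projection of rank $d$ has a $d\times d$ principal submatrix with an eigenvalue at most $\beta_{m+2}=\frac2{m+2}\big(1-\cos\frac\pi{m+2}\big)$. This is exactly the bound of \cite[Proposition~3.7]{ABDLR}, which is shown there to be attained for $d\in\{2,n-2\}$.
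\end{remark}

\section{The semialgebraic set \texorpdfstring{$\lambda(\S^{4,2})$}{lambda(S4,2)}}\label{sec:42}

The following Fischer-type inequality, and the idea of checking it at the vertices of a box, are from \cite[Proposition~2.1]{ABDLR}. We include a proof for completeness.

\begin{proposition}\label{prop:fischer}
Every $M=(m_{ij})\in\S^{4,2}$ satisfies
\[
|M_{\{1,2\}}||M_{\{3,4\}}|+|M_{\{1,3\}}||M_{\{2,4\}}|+|M_{\{1,4\}}||M_{\{2,3\}}|\ge\det M.
\]
\end{proposition}

\begin{proof}
Fix the diagonal, so that the other entries range over the box $|m_{ij}|\le\sqrt{m_{ii}m_{jj}}$. The coefficient of $m_{12}^2$ is $-|M_{\{3,4\}}|$ on both sides. By symmetry, the difference of the two sides is affine in each off-diagonal entry, so we only need to check the vertices of the box. There the left side is zero, and $M=DED$ with $D$ diagonal and $E$ a symmetric $\pm1$ matrix whose diagonal and first row consist of ones. Subtracting the first row of $E$ from the others gives $\det E=2(E_{23}-1)(E_{24}-1)(E_{34}-1)\le0$.
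\end{proof}

Like \cite{ABDLR}, we use the following result of Kozhasov \cite[Corollary~1.5]{Koz}: if $\lambda\in\RR^4$ has at most one negative coordinate and $e_1(\lambda),e_2(\lambda)\ge0$, then $\lambda\in\lambda(\S^{4,2})$.

\begin{theorem}\label{thm:42}
A vector $\lambda\in\RR^4$ lies in $\lambda(\S^{4,2})$ if and only if
\[
e_1(\lambda)\ge0,\qquad e_2(\lambda)\ge0,\qquad e_2(\lambda)^2\ge4e_4(\lambda).
\]
\end{theorem}

\begin{proof}
Let $M\in\S^{4,2}$. Its six $2\times2$ principal minors are nonnegative and sum to $e_2$. Group them into three complementary pairs and apply $(y+z)^2\ge4yz$ to each pair. With Proposition \ref{prop:fischer} this gives $e_2^2\ge4\det M=4e_4$.

For the converse, by Kozhasov's result we may assume $\lambda=(a,b,s,t)$ with $s,t<0$. From $e_1^2=\|\lambda\|^2+2e_2$ we get $e_1\ge\max\{a,b\}$, that is, $b+s+t\ge0$ and $a+s+t\ge0$. Hence $a$, $b$, $g:=a+s$ and $h:=b+t$ are positive. Put $p=\sqrt{-as}$ and $q=\sqrt{-bt}$, and let
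\[
Y=\begin{bmatrix}g&p\\p&0\end{bmatrix},\qquad
Z=\begin{bmatrix}0&q\\q&h\end{bmatrix},\qquad
M=\frac12\begin{bmatrix}Y+Z&Y-Z\\Y-Z&Y+Z\end{bmatrix}.
\]
The eigenvalues of $Y$ are $a,s$ and those of $Z$ are $b,t$. As $M$ is similar to $Y\oplus Z$, it has spectrum $\lambda$. The diagonal entries of $2M$ are $g,h,g,h$, and its $2\times2$ principal minors take the values $0$ and
\[
gh-(p\pm q)^2=e_2(\lambda)\mp2\sqrt{e_4(\lambda)}\ge0.
\]
Thus $M\in\S^{4,2}$.
\end{proof}

\section{A sharp hyperplane bound for \texorpdfstring{$\L_{n,2}$}{Ln,2}}\label{sec:hyperplane}

In this section the indices of consecutive terms are read modulo $n$.

\begin{lemma}\label{lem:cyclic}
Let $n\ge3$, and let $\theta_1,\dots,\theta_n\ge0$ have sum $\pi$. Let $r_1,\dots,r_n\ge0$, and assume that all $r_i\ge1$ if $n\ge4$. Then
\[
\sum_{i=1}^nr_ir_{i+1}\sin^2\theta_i\le\frac14\Big(3+\sum_{i=1}^n(r_i-1)\Big)^2.
\]
If $n\ge4$ and equality holds, then $\theta_i=0$ or $r_i=r_{i+1}=1$ for some $i$.
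\end{lemma}

\begin{proof}
For $n=3$, let $B$ be the $2\times3$ matrix whose columns have squared lengths $r_1,r_2,r_3$ and arguments $0,\theta_1,\theta_1+\theta_2$. By the Cauchy--Binet formula, the claim reads $\det(BB^\top)\le\frac14\tr(BB^\top)^2$, which is the AM-GM inequality.

Let $n\ge4$. After a cyclic shift we may assume $\theta_1+\theta_2\le\frac\pi2$, and after a reflection also $r_1\le r_3$. Then
\[
\sin^2(\theta_1+\theta_2)-\sin^2\theta_1-\sin^2\theta_2=2\sin\theta_1\sin\theta_2\cos(\theta_1+\theta_2)\ge0.
\]
With $r:=r_1+r_2-1\ge\max\{r_1,r_2\}$, it follows that
\begin{align*}
r_nr_1\sin^2\theta_n&\le r_nr\sin^2\theta_n,\\
r_1r_2\sin^2\theta_1+r_2r_3\sin^2\theta_2\le r_2r_3\sin^2(\theta_1+\theta_2)&\le rr_3\sin^2(\theta_1+\theta_2).
\end{align*}
So passing to the weights $(r,r_3,\dots,r_n)$ and the angles $(\theta_1+\theta_2,\theta_3,\dots,\theta_n)$ does not decrease the left side of the claim. It leaves the right side unchanged, and induction applies. If equality holds and no $\theta_i$ is zero, the two lines above force $r=r_1$ and $r=r_2$, so $r_1=r_2=1$.
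\end{proof}

\begin{proposition}\label{prop:trace}
Let $n\ge3$, and let $B\in\RR^{2\times n}$ be such that $M=I-\frac12B^\top B\in\S^{n,2}$. Denote the columns of $B$ by $b_i$, and put $x_i=\|b_i\|^2-1$ and $X=\sum_ix_i$. Then $X\le1$. If $X=1$, all $2\times2$ principal minors of $M$ vanish.
\end{proposition}

\begin{proof}
The diagonal of $M$ is nonnegative, so $x_i\le1$. Expanding the minors gives
\begin{equation}\label{eq:minor}
4|M_{\{i,j\}}|=\det(b_i,b_j)^2-2(x_i+x_j).
\end{equation}
We use induction on $n$ and assume $X\ge1$. If $n=3$, then $X\le3$. If $n\ge4$, deleting the column $b_j$ gives $X-x_j\le1$; hence every $x_j\ge0$, and $X\le2$.

Change signs and reorder the columns so that their arguments are nondecreasing in $[0,\pi)$. Let $\theta_1,\dots,\theta_n$ be the cyclic gaps between these arguments in $\RR/\pi\ZZ$, and let $r_i=1+x_i$. Summing \eqref{eq:minor} over consecutive pairs and using Lemma \ref{lem:cyclic}, we obtain
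\[
0\le4\sum_{i=1}^n|M_{\{i,i+1\}}|=\sum_{i=1}^nr_ir_{i+1}\sin^2\theta_i-4X\le\frac{(3+X)^2}4-4X=\frac{(X-1)(X-9)}4.
\]
Since $1\le X\le3$, it follows that $X=1$, that all consecutive minors vanish, and that equality holds in Lemma \ref{lem:cyclic}. This finishes the case $n=3$.

For $n\ge4$ there is an $i$ with $\theta_i=0$ or $x_i=x_{i+1}=0$. By \eqref{eq:minor} and $|M_{\{i,i+1\}}|=0$, the first alternative implies the second. Deleting $b_i$ or $b_{i+1}$ therefore preserves $X=1$, and by induction all minors other than $|M_{\{i,i+1\}}|$ vanish as well.
\end{proof}

\begin{theorem}\label{thm:hyperplane}
Let $n\ge3$. Every $(s,t)\in\L_{n,2}$ satisfies $s+t\ge\frac{3-n}2$. The points of $\L_{n,2}$ at which equality holds are exactly $(0,\frac{3-n}2)$ and $(\frac{3-n}2,0)$.
\end{theorem}

\begin{proof}
These points lie in $\L_{n,2}$ by \eqref{eq:example} with $m=n-1$. Now let $M\in\S^{n,2}$ have spectrum $\lambda=(1,\dots,1,s,t)$, and suppose that $\sigma:=s+t+\frac{n-3}2\le0$. Since
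\[
0\le e_2(\lambda)=(n-2)\sigma+st,
\]
we have $st\ge0$, and so $s,t\le0$. Thus $I-M$ is psd of rank two, and Proposition \ref{prop:trace} applies with $X=2\tr(I-M)-n=1-2\sigma\ge1$. It gives $\sigma=0$ and $e_2(\lambda)=0$, whence $st=0$.
\end{proof}

\begin{remark}
The formulation in \cite[Theorems~4.8 and 4.12]{ABDLR} follows as well. Scale a nonzero configuration $z_1,\dots,z_n\in\CC$ so that $\max_{i<j}(|z_i|+|z_j|+|z_i+z_j|)=4$, and let $b_i\in\CC=\RR^2$ be a square root of $z_i$. The largest eigenvalue of $b_ib_i^\top+b_jb_j^\top$ is $\frac12(|z_i|+|z_j|+|z_i+z_j|)$. So Proposition \ref{prop:trace} applies and gives $\sum_i|z_i|\le n+1$.

Suppose that equality holds and $n\ge4$. As long as four columns remain, the proof of Proposition \ref{prop:trace} finds two of unit length, and we can delete one. Hence there are $n-2$ unit columns, say $b_1,\dots,b_{n-2}$. They are parallel by \eqref{eq:minor}, so $z_1=\dots=z_{n-2}$. For the triple $b_1,b_{n-1},b_n$, equality in the AM-GM step of Lemma \ref{lem:cyclic} gives $BB^\top=2I$, that is, $z_1+z_{n-1}+z_n=0$.
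\end{remark}

\section{Open Problems}

Lemma \ref{lem:arcs} explores only one great circle of a $k$-dimensional subspace. It would be interesting to know how much smaller the bound can be made, for $3\le k\le n-3$, by using the whole sphere. The analogue of Theorem \ref{thm:hyperplane} for general $d$ is conjectured in \cite[Conjecture~4.5]{ABDLR}, and we have not proved it.

\end{document}
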